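\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{Arithmetic Graphs of Regular Polygons: All Orbits of the Octagon, and Infinitely Many Snowflakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\maketitle

\section{Introduction}

Outer billiards goes back to B. H. Neumann [{\bf N}], and it became widely known when J. Moser [{\bf M}] used it as a caricature of planetary motion. Let $P$ be a convex polygon. From a point $z$ outside $P$, draw the ray that touches $P$ at a vertex $v$ and has $P$ on its left, and move $z$ to $2v-z$. We consider only orbits that are defined for all positive and negative times. When $P$ is a regular $N$-gon, every orbit is bounded [{\bf VS}], [{\bf GS}].

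After an even number of moves, a point has been translated by an integer combination of the vertices. R. E. Schwartz [{\bf S}] records the coefficients once per revolution around $P$, and obtains a lattice path in $\R^N$ called the {\it arithmetic graph}. Its Fourier modes are planar projections $\pi_k$. The projection $\pi_1$ gives back the orbit, but the others can be very large.

The Main Theorem of [{\bf S}] concerns the regular octagon. Take periodic orbits that close up after $3^l$ revolutions, with $l\to\infty$. Assume that $l$ is odd and that the orbits lie outside the first ring of large octagons. Then the rescaled $\pi_3$ projections converge to a {\it snowflake} and the rescaled $\pi_2$ projections converge to a {\it carpet}. The proof uses computer calculations. The even orbits, the innermost orbits, the pentagon and the decagon appear in [{\bf S}] only as unproved observations, and aperiodic orbits are not treated. We know of no later theorem about these limits.

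In this paper we remove all the hypotheses on the orbit, and then we go beyond the octagon. The precise statements are in \S\ref{statement}.

\begin{itemize}
\item For the octagon, we determine the whole graph in $\R^8$ up to a uniformly bounded error, for odd and even periodic orbits at any distance from $P$. The snowflake always appears. For even orbits the carpet is replaced by an infinite chain of carpet arcs. We also describe the graph of every aperiodic orbit and find its exact growth rates.

\item Let $n=5,9,13,17,\ldots$. Both the regular $n$-gon and the regular $2n$-gon have periodic orbits whose rescaled graphs converge to an explicit Jordan curve of Hausdorff dimension
$$\frac{\log(n+1)}{\log\big(1+1/\sin(\pi/2n)\big)}.$$

\item For the pentagon and the decagon, the Galois conjugates of all long periodic orbits are modelled on just two Jordan curves, as claimed without proof in [{\bf S}]. For the dodecagon they are modelled on finitely many curves.
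\end{itemize}

Let us compare this with what is known about the dynamics. For $N=3,4,6$ all orbits are periodic, and for all other $N$ there are aperiodic orbits [{\bf BKRT}]. Renormalization schemes are known in the quadratic cases $N=5,8,10,12$; see Tabachnikov [{\bf T}], Bedaride and Cassaigne [{\bf BC}], Schwartz [{\bf S}] and Rukhovich [{\bf R1}]. Computer-aided work on $N=7,9$ is announced in [{\bf BKRT}]. For $N\equiv 2$ mod $8$, Hughes [{\bf H2}] conjectured from experiments that there is an infinite cascade of periodic tiles, with periods growing by the factor $N/2+1$. Our second result rests on a proof that this cascade exists. As far as we know, it is the first self-similarity established for infinitely many regular polygons.

Several of our tools are borrowed. The necklaces come from [{\bf VS}] and [{\bf GS}]. The correspondences between different layers, and between the $n$-gon and the $2n$-gon, appear in various forms in [{\bf BC}], [{\bf H1}] and [{\bf R1}]. The renormalization in \S\ref{renorm} is the toy model of [{\bf S}, \S 6]; compare [{\bf AKT}]. Curves defined by substitutions go back to Dekking [{\bf D}], and the link between renormalization and algebraic conjugation is developed in [{\bf KLV}]. We prove what we need by hand, with one exception: for the dodecagon we quote a computer-assisted theorem of Rukhovich.

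We do not obtain a limit theorem for every regular polygon. Apart from $N=8,12$, we cover only $N\equiv1$ mod $4$ and $N\equiv 2$ mod $8$, and for $N>12$ or $N=9$ we describe only one cascade of orbits.

Here is how the paper is arranged.
\begin{itemize}
\item {\bf Definitions:} \S 2 defines the graph and folds the dynamics into a wedge.
\item {\bf The Limit Curves:} \S 3 builds the fractals, with no reference to dynamics.
\item {\bf Reduction to Signs:} \S 4 states the theorems, and expresses the graph, for any $N$, in terms of one sequence of signs.
\item {\bf The Octagon:} \S 5 finds all the sign sequences and proves the Main Theorem.
\item {\bf The Cascade:} \S 6 treats the infinite family.
\item {\bf The Other Quadratic Cases:} \S 7 treats $N=5,10,12$.
\end{itemize}

\section{The Arithmetic Graph}

\subsection{Basic Definitions}

Let $P$ be a regular $N$-gon, with $N\geq 5$ and $N\neq 6$, whose vertices $v_j$ are numbered counterclockwise mod $N$. Put
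$$\omega=\exp(2\pi i/N),\qquad q=\lfloor (N-1)/2\rfloor .$$
Write an orbit as $z_{t+1}=2v_{j_t}-z_t$. A point {\it sees} a side of $P$ if the line of that side strictly separates it from the interior of $P$. The {\it step} $d_t$ is the number of sides seen by $z_{t+1}$. Thus $j_{t+1}=j_t+d_t$ and $1\le d_t\le q+1$. Consecutive points never see the same side, because their midpoint lies in $P$. Hence $d_t+d_{t+1}\le N$. The sequence of steps is the {\it itinerary}.

Let $e_j$ be the standard basis of $\R^N$, and define
$$X_t=2\sum_{s=0}^{t-1}(-1)^{s+1}e_{j_s},\qquad
\tau_t=\sum_{s=0}^{t-1}(N/2-d_s).$$
For even $t$, replacing each $e_j$ by $v_j$ turns $X_t$ into $z_t-z_0$. The {\it clock} $\tau_t$ is nondecreasing along even times, and it advances by $N$ each time the sequence $z_0,z_2,z_4,\ldots$ goes around $P$. For $p=0,1,2,\ldots$ let $t_p$ be the least even $t\ge0$ with $\tau_t>Np$. The {\it arithmetic graph} is the path
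$$\Gamma(p)=X_{t_p}.$$
The linear maps $\pi_k:\R^N\to\C$ are given by $\pi_k(e_j)=\omega^{kj}$. They satisfy $\pi_{-k}=\overline{\pi_k}$ and $N|X|^2=\sum_k|\pi_kX|^2$. Note that $\pi_0\Gamma=0$.

Throughout, $O(1)$ and ``bounded'' refer to bounds that depend only on $N$, unless we are speaking of a single orbit. For two paths $f,f'$ in $\C$, or in $\R$, we write $f\simeq f'$ if $f=\iota\circ f'+O(1)$ for some isometry $\iota$ of the target.

\subsection{Words}

Let $|x|=1$. To a step $d$ we attach the isometry $\beta_d(z)=1-x^dz$. For a word $u=d_0\cdots d_{t-1}$ we write
$$\beta_u(z)=\beta_{d_0}\circ\cdots\circ\beta_{d_{t-1}}(z)=S_x(u)+\chi_x(u)z .$$
So $\chi_x(u)=\prod(-x^{d_s})$, and $S_x(u)$ is the sum of $\chi_x$ over the prefixes of $u$ of lengths $0,\ldots,t-1$. The definition of $X_t$ gives
\begin{equation}\label{proj}
\pi_kX_t=-2x^{j_0}S_x(d_0\cdots d_{t-1}),\qquad x=\omega^k .
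\end{equation}
We also use $Z_x(u)=S_x(u)+\frac12(\chi_x(u)-1)$. It differs from $S_x(u)$ by at most $1$, and $Z_x(uu')=Z_x(u)+\chi_x(u)Z_x(u')$.

\subsection{The Folded Map}

Place $P$ in the upper half plane with $[-1,0]$ as a side. Its center is $o=\omega/(1-\omega)$, and $g(w)=\omega(w+1)$ rotates it by one click. {\it Side} $j$ means $g^j[-1,0]$. Let
$$W=\{0<\arg w<2\pi/N\}.$$
A point of $W$ with step $d$ sees the sides $1,\ldots,d$. Let $w_t\in W$ be the image of $z_{t+1}$ under the rotation of $P$ that takes $v_{j_t}$ to $0$. Then $w_{t+1}=T_{d_t}(w_t)$, where
$$T_d(w)=-g^{-d}(w)=\omega^{-d}(\omega+\cdots+\omega^d-w).$$
We call $T:w_t\mapsto w_{t+1}$ the {\it folded map}. An orbit is periodic exactly when its folded orbit is. For a word $u$ we put $T_u=T_{d_{t-1}}\circ\cdots\circ T_{d_0}$. The following facts are immediate from the formula.

\begin{itemize}
\item[(F1)] The step at $w\in W$ is $d$ if and only if $T_d(w)\in W$. Indeed, the $N$ wedges $g^d(-W)$ are disjoint.
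\item[(F2)] A point $w$ sees side $d$ if and only if $\im T_d(w)>0$.
\item[(F3)] The reflection $\rho(w)=\omega\overline w$ in the bisector of $W$ conjugates $T_d$ to $T_d^{-1}$. For $d<N/2$ the fixed point $(\omega+\cdots+\omega^d)/(1+\omega^d)$ of $T_d$ lies in $W$, on the bisector.
\end{itemize}

\section{The Limit Curves}

\subsection{The Snowflake, the Carpet, and the Chain}\label{curves}

In this section $\omega=\exp(i\pi/4)$. Let $\epsilon=(\epsilon_s)_{s\in\Z}$ be a sequence of signs $\pm1$. Define $\eta_0=1$ and $\eta_{s+1}=\epsilon_s\eta_s$. Let $c_s=1$ for even $s$ and $c_s=i$ for odd $s$. We define a path $V_\epsilon=(A,K,C)$ in $\C^3$ by $V_\epsilon(0)=0$ and
\begin{align*}
A(s+1)-A(s)&=\epsilon_s\omega^{-3s},\\
K(s+1)-K(s)&=\tfrac12(i^s\eta_s+i^{s+1}\eta_{s+1}),\\
C(s+1)-C(s)&=\tfrac12(c_s\eta_s+c_{s+1}\eta_{s+1}).
\end{align*}
We interpolate linearly between integers. For the alternating sequence $\alpha_s=(-1)^s$, the paths $A$, $K$, $C$ are a regular octagon, a straight line and a square.

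Define an operator on sequences and a real-linear map of $\C^3$:
$$(R\epsilon)_s=(-1)^s\epsilon_{\lfloor s/3\rfloor},\qquad
\Lambda(A,K,C)=\big((1+\sqrt2)\,\omega\overline A,\ 3C,\ -\overline K\big).$$
By induction there are signs $E_r$, independent of $\epsilon$ and $t$, such that
\begin{equation}\label{block}
(R^l\epsilon)_{3^lt+r}=(-1)^{lt}\epsilon_tE_r\qquad(0\le r<3^l).
\end{equation}

\begin{lemma}\label{exact}
$V_{R\epsilon}(3t)=\Lambda V_\epsilon(t)$ for every integer $t$.
\end{lemma}

\startproof
Put $y=\omega^{-3}$. Across $[3t,3t+3]$ the first coordinate of $V_{R\epsilon}$ changes by $(1-y+y^2)(-y^3)^t\epsilon_t$. Since $-y^3=\overline y$ and $1-y+y^2=(1+\sqrt2)\omega$, this settles the first coordinate.

Let $\eta^*$ be the $\eta$-sequence of $R\epsilon$. The terms of $R\epsilon$ in places $3t,3t+1,3t+2$ are $(-1)^t\epsilon_t$ times $1,-1,1$. Hence
$$\eta^*_{3t+2}=-\eta^*_{3t},\qquad \eta^*_{3t+1}=-\eta^*_{3t+3},\qquad
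\eta^*_{3t}=(-1)^{t(t+1)/2}\eta_t .$$
If weights $f_s$ satisfy $f_{s+2}=\kappa f_s$ with $\kappa=\pm1$, the first two relations give
$$\sum_{s=3t}^{3t+2}\tfrac12(f_s\eta^*_s+f_{s+1}\eta^*_{s+1})
=(\tfrac12-\kappa)(f_{3t}\eta^*_{3t}+f_{3t+3}\eta^*_{3t+3}).$$
For $f_s=i^s$ we have $\kappa=-1$ and $f_{3t}\eta^*_{3t}=c_t\eta_t$. For $f_s=c_s$ we have $\kappa=1$ and $f_{3t}\eta^*_{3t}=(-i)^t\eta_t$. These give the other two coordinates.
\endproof

\begin{lemma}\label{limit}
There is a continuous curve $\gamma=({\bf A},{\bf K},{\bf C}):\R\to\C^3$ such that
$V_{R^l\alpha}(s)=\Lambda^l\gamma(s/3^l)+O(1)$ for all $l\geq0$ and $s\in\R$.
\end{lemma}

\startproof
Let $\gamma_l(t)=\Lambda^{-l}V_{R^l\alpha}(3^lt)$. All our paths have bounded steps, so Lemma \ref{exact} shows that $\Lambda^{l+1}(\gamma_{l+1}-\gamma_l)$ is uniformly bounded. Also $\|\Lambda^{-j}\|\le3^{-\lfloor j/2\rfloor}$. Hence $\gamma_l$ converges uniformly to a curve $\gamma$, and $\Lambda^l(\gamma-\gamma_l)$ is bounded by a geometric series.
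\endproof

We call ${\bf A}$ the {\it snowflake}, ${\bf C}$ the {\it carpet} and ${\bf K}$ the {\it chain}. For even $l$, Equation \ref{block} says that $R^l\alpha$ changes sign under the shift by $3^l$. So the shift by $2\cdot3^l$ changes the sign of $\eta$, and multiplies the increments of $A,K,C$ by $\pm i,1,-1$ respectively. Therefore
\begin{equation}\label{periods}
{\bf A}(t+8)={\bf A}(t),\quad {\bf C}(t+4)={\bf C}(t),\quad
{\bf K}(t+2)={\bf K}(t)+1+i .
\end{equation}
Since $\alpha$ and $R\alpha$ agree in places $0,1,2$, we have $\gamma(t)=\Lambda\gamma(t/3)$ on $[0,3]$. In particular ${\bf K}(t)=3{\bf C}(t/3)$ there. So the chain is a periodic repetition of one arc of the carpet.

\subsection{Snowflakes from Rings of Disks}\label{steiner}

Let $n\geq5$ with $n\equiv1$ mod $4$. Define a substitution on the letters $1,2$ by
$$\sigma(d)=1\,2^{n_d}\,1,\qquad n_1=(3n-3)/2,\qquad n_2=n-2 .$$
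Here $2^{n_d}$ means the letter $2$ repeated $n_d$ times. Note that $n_1$ is even and $n_2$ is odd. The matrix of $\sigma$ has trace $n$ and determinant $-(n+1)$, so its eigenvalues are $n+1$ and $-1$.

\begin{lemma}\label{turtle}
Let $x^{2n}=1$ and $x'=-x^{n-1}$. For every word $u$ in the letters $1,2$,
$$\chi_x(\sigma u)=\chi_{x'}(u),\qquad
Z_x(\sigma u)=\Big(1-\frac1{\re x}\Big)Z_{x'}(u).$$
\end{lemma}

\startproof
Since $n$ is odd, $\re x\ne0$. It suffices to treat one letter $d$. The number $f=\chi_x(\sigma d)=x^2(-x^2)^{n_d}$ equals $x^{3n-1}=-x'$ if $d=1$, and $-x^{2n-2}=-x'^2$ if $d=2$. So $f=\chi_{x'}(d)$. Moreover
$$Z_x(\sigma d)=\frac{1+f}2-x\sum_{j=0}^{n_d}(-x^2)^j
=\frac{1+f}2\Big(1-\frac{2x}{1+x^2}\Big),$$
and $Z_{x'}(d)=(1+f)/2$.
\endproof

Now put
$$\xi=\exp\big(i\pi(n+1)/2n\big),\qquad
\lambda_n=1-\frac1{\re\xi}=1+\frac{1}{\sin(\pi/2n)}.$$
Then $\xi^n=-1$ and $-\xi^2=\exp(i\pi/n)$. Let $x$ be $\xi$ or $\overline\xi$, so that $x'=\overline x$. Given a word, attach to the letter that follows the prefix $u$ the closed disk of diameter $1$ centered at $Z_x(u)+\chi_x(u)/2$. Consecutive disks are externally tangent, at the points $Z_x(u)$. We call this the $x$-{\it string} of the word. A closed string is {\it simple} if its nonconsecutive disks are disjoint.

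The string of the word $2^{2n}$ is a simple ring of $2n$ disks. When $n=5$, the string of $1^5$ is a simple ring of $5$ disks. We call these two words the {\it seeds}.

\begin{lemma}\label{jordan}
The strings of the words $\sigma^l(2^{2n})$, taken with $x=\xi$ for even $l$ and $x=\overline\xi$ for odd $l$, and scaled by $\lambda_n^{-l}$, are nested. Their intersection is a Jordan curve ${\bf S}_n$ of Hausdorff dimension $\log(n+1)/\log\lambda_n$. When $n=5$, the seed $1^5$ gives a second such curve ${\bf S}_5'$.
\end{lemma}

\startproof
Write $\lambda=\lambda_n$. Take a disk of the $\overline x$-string of a word, belonging to a letter $d$ that follows a prefix $u$. Let $B$ be this disk scaled by $\lambda$, and let $f=\chi_{\overline x}(u)$. By Lemma \ref{turtle}, the center of $B$ is $b=Z_x(\sigma u)+\lambda f/2$. In the $x$-string of the substituted word, the disks belonging to $\sigma(d)$ have centers
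$$Z_x(\sigma u)+\frac f2-fx\sum_{s<j}(-x^2)^s
=b-\frac{\lambda-1}2f(-x^2)^j,\qquad j=0,\ldots,n_d+1 .$$
So they are consecutive members of a ring of $2n$ tangent disks, all internally tangent to $\partial B$. There are at most $(3n+1)/2<2n$ of them, so the first and last are disjoint. The first and last touch $\partial B$ at the two points where $B$ touches its neighbors.

It follows that the scaled strings are nested and, by induction, simple. Assign an arc of the circle to each disk of the seed, and at each stage divide the arc of a disk equally among its descendants. In the limit we get a continuous map from the circle onto the intersection. It is injective, because two distinct points of the circle eventually lie in nonconsecutive arcs.

Stage $l$ consists of about $(n+1)^l$ disks of diameter $\lambda^{-l}$ with disjoint interiors. This bounds the dimension from above. The Perron--Frobenius eigenvector of $\sigma$ gives a measure on the curve for which each of these disks has mass comparable to $(n+1)^{-l}$. A ball of radius $\lambda^{-l}$ meets boundedly many of them, so the mass distribution principle gives the lower bound.
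\endproof

\section{The Main Result}

\subsection{Statement of the Results}\label{statement}

The exterior of $P$ contains nested rings of regular polygons made of periodic points, the {\it necklaces}. They divide the rest into invariant {\it layers} $m=0,1,2,\ldots$, with layer $0$ next to $P$. We construct them in \S\ref{layers}. The necklace orbits have constant sign sequences in the sense of that section and play no part in the limits, so we exclude them from now on.

For $\kappa=\pm1$ and a complex-valued function $f$, write $f_\kappa=\re f+\kappa\im f$. Let $N=8$. We say that $\Gamma$ {\it has level $l$ and type $\kappa$} on a set of integers $p$ if the following holds there for some real $t^*$, with $t=t^*+8p/3^l$:
\begin{align*}
&\pi_3\Gamma(p)\simeq(1+\sqrt2)^l\,{\bf A}(t);\\
&\pi_2\Gamma(p)\simeq\sqrt2\cdot3^{(l+1)/2}\,{\bf C}(t),\quad
\pi_4\Gamma(p)\simeq2\cdot3^{(l-1)/2}\,{\bf K}_\kappa(t)&&\text{if $l$ is odd};\\
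&\pi_2\Gamma(p)\simeq\sqrt2\cdot3^{l/2}\,{\bf K}(t),\quad
\pi_4\Gamma(p)\simeq2\cdot3^{l/2}\,{\bf C}_\kappa(t)&&\text{if $l$ is even}.
\end{align*}
The error bound is an absolute constant. Since $\pi_0\Gamma=0$ and $\pi_1\Gamma\simeq0$ (see \S\ref{signs}), these formulas describe the entire graph in $\R^8$.

\begin{theorem}[Main Theorem]\label{main}
Let $P$ be the regular octagon.
\begin{enumerate}
\item For every periodic orbit, in every layer, there are $l\ge0$ and $\kappa$ such that $\Gamma$ has level $l$ and type $\kappa$ on all of $p\geq0$. The orbit closes up after $3^l$ revolutions. Every pair $(l,\kappa)$ occurs in every layer.
\item For every aperiodic orbit and every $l\ge3$, the graph has level $l$, with some type, on each interval of length at most $3^{l-3}$.
\item There is an absolute constant $p_0$ such that, for every aperiodic orbit and every interval of length $p\ge p_0$, the diameters of $\pi_3\Gamma$, $\pi_2\Gamma$, $\pi_4\Gamma$ on that interval are comparable, within absolute constants, to
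$$p^{\log(1+\sqrt2)/\log3},\qquad p^{1/2},\qquad p^{1/2}.$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}\newline
(i) Schwartz records $X_t$ when $z_0,z_2,\ldots$ returns to a fixed half-strip. Far from $P$ this happens once per revolution, within a bounded number of moves of a step $3$. So, for a suitable starting time, his graph and ours differ by an isometry and a bounded error. His graphs for nearer points coincide with graphs of far points [{\bf S}, \S5]. Comparing Statement 1 for odd $l$ with his theorem shows that the images of ${\bf A}$ and ${\bf C}$ are his snowflake and carpet, up to similarity. We use his theorem only to justify the names.\newline
(ii) The projection $\pi_4$ is as large as $\pi_2$. By Equation \ref{periods}, the graph of a periodic orbit closes up in $\Z^8$ if and only if $l$ is odd and $\kappa=-1$.

\begin{theorem}\label{family}
Let $n\ge5$ with $n\equiv1$ mod $4$, and let $N=n$ or $N=2n$. The regular $N$-gon has periodic orbits with graphs $\Gamma_0,\Gamma_1,\ldots$ such that the sets $\lambda_n^{-l}\Gamma_l$, moved by suitable isometries of $\R^N$, converge in the Hausdorff metric. The limit lies in a $2$-plane and is similar to the Jordan curve ${\bf S}_n$.
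\end{theorem}

\begin{theorem}\label{quadratic}
Let $(N,k,\lambda)$ be one of
$$(5,2,2+\sqrt5),\qquad(10,3,2+\sqrt5),\qquad(12,5,7+4\sqrt3).$$
There is a finite list of closed plane curves with the following property. For every periodic orbit, $\pi_k\Gamma$ is within bounded Hausdorff distance of an isometric copy of $\lambda^l{\bf S}$, for some $l\ge0$ and some ${\bf S}$ on the list. For $N=5$ and $N=10$ the list has two members, similar to ${\bf S}_5$ and ${\bf S}_5'$.
\end{theorem}

\subsection{Reduction to a Gap}\label{layers}

Let $N$ be arbitrary. If $N$ is even, put $M=N$ and let $U$ be the one-letter word $q+1$. If $N$ is odd, put $M=2N$ and let $U$ be the two-letter word $q,q+1$. Set
$$\theta=2\pi/M,\quad\zeta=e^{i\theta},\quad h=\cot(\theta/2),\quad L=h/\sin\theta .$$
The vertex $v=g^q(0)$ is $ih$ for even $N$ and $(ih-1)/2$ for odd $N$. The formula for $T_d$ gives
$$T_q(w)=\zeta(w-v),\qquad T_U(w)=w+1-ih=w+(1-\zeta)L .$$
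The fixed point $o_0$ of $T_q$ has imaginary part $h/2$, and $g_m=T_U^mT_q$ is the rotation by $\theta$ about $o_0+mL$.

Let $\Sigma$ be the strip $0<\im w<h$. Let $D_m$ be the regular $M$-gon centered at $o_0+mL$ with two sides on $\partial\Sigma$. Let $G_m$ be the part of $\Sigma$ between $D_{m-1}$ and $D_m$, which we call a {\it gap}. Define $F:\Sigma\to\Sigma$ by $F(w)=g_m(w)$, where $m$ is the unique integer with $g_m(w)\in\Sigma$.

The domain $\Sigma\cap g_m^{-1}\Sigma$ of $g_m$ is a rhombus. It consists of $D_m$ and two {\it horns} at its acute corners, one in $G_m$ and one in $G_{m+1}$. The image rhombus $\Sigma\cap g_m\Sigma$ has the same structure, and $g_m$ takes left horn to left horn. Hence $F$ preserves each $D_m$ and each $G_m$.

On $G_m$ the map $F$ is either $g_{m-1}$ or $g_m$. We record the sign $-$ or $+$ accordingly, and so each $F$-orbit in a gap has a {\it sign sequence} $\epsilon$. Translation by $L$ commutes with $F$ and preserves signs. The half-turn about the center of a gap commutes with $F$ and reverses signs. So the set of sign sequences depends only on $M$, and it is closed under $\epsilon\mapsto-\epsilon$.

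The orbits whose folded versions meet some $D_m$, $m\geq0$, are the necklace orbits.

\begin{lemma}[Layer]\label{layer}
Every other orbit has a layer $m\ge0$ and a sign sequence, which determine its itinerary as follows.
\begin{itemize}
\item If $m\ge1$, replace each sign $-$ by the {\em block} $qU^{m-1}$ and each sign $+$ by the block $qU^m$.
\item If $m=0$, each step $d$ corresponds to the signs $(-)^{q-d}+$ when $N$ is even, and to $(-+)^{q-d}+$ when $N$ is odd.
\end{itemize}
Every sign sequence occurs in every layer $m\geq 1$, and also in layer $0$ when $N$ is even.
\end{lemma}

\startproof
By (F3), $D_0$ has a side on each ray of $\partial W$. So it cuts $W$ into a bounded part $I$ and an unbounded part $E$. Let $Y\subset G_0$ be the left horn of $\Sigma\cap g_0\Sigma$. Then $I=Y\cap W$, and $I=Y$ when $N$ is even. The lines of the sides $q$ and $q+1$ of $P$ are the $T_q$-preimages of the lines of $\partial W$. They contain sides of $D_0$ facing $I$ and $E$ respectively. Hence the steps are at most $q$ on $I$ and at least $q$ on $E$.

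By (F2), a point of $G_0$ has sign $+$ exactly when it sees side $q$. Also $T_{q+1}^{-1}T_q=g$. This says that $g_{-1}=g$ for even $N$, and $g_0g_{-1}=g$ for odd $N$.

Let $w\in I$ have step $d$. The point $g^jw$ sees the sides $j+1,\ldots,j+d$. Suppose that $g^jw\in G_0$ and $0\le j<q-d$. Then its sign is $-$. For even $N$, the map $F$ takes it to $g^{j+1}w$. For odd $N$ the next sign is $+$, because $\im g^{j+1}w>0$, and so $F^2$ takes it to $g^{j+1}w$. In this way we reach $g^{q-d}w$, whose sign is $+$. Its $F$-image is $T_qg^{q-d}w=T_d(w)$, which lies in $Y\cap W=I$. This proves the rule for $m=0$, and shows that $T(I)\subset I$. Since $\rho(I)=I$, (F3) shows that $I$ is invariant, and so is $E$. Every $F$-orbit in $G_0$ meets $Y$, because only points of $D_{-1}$ stay in $\Sigma$ under all powers of $g_{-1}$. So all sign sequences occur in $I$ when $N$ is even.

On $E$ the steps are $q$ and $q+1$. For odd $N$, two steps $q+1$ are never consecutive, and in that case we look only at points with step $q$. By (F2), the itinerary of such a point $w$ begins with $U$ exactly when $\im T_U(w)>0$, that is, when $\im w>h$. The remaining points under consideration are the points of $\Sigma$ to the right of $D_0$, and they have step $q$. So the orbit enters this half-strip, and from there it reads $q$ followed by as many copies of $U$ as are needed to return. The return map is $F$. The orbits in $G_m$ make up layer $m$.
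\endproof

\subsection{The Graph in Terms of Signs}\label{signs}

\begin{lemma}[Sign]\label{sign}
Let an orbit in layer $m$ have the sign sequence $\epsilon$, suitably numbered. Put $y=-\omega^{kq}$ and $\eta_s=\epsilon_0\cdots\epsilon_{s-1}$. Then, with all sums over $0\le s<Mp$,
$$\pi_k\Gamma(p)\simeq
\begin{cases}
\sum\epsilon_sy^s&\text{if $N$ is even and $k$ is odd},\\
(1+y)\sum\epsilon_sy^s&\text{if $N$ is odd},\\
(1+y)\sum(-1)^{ms}y^s\eta_s&\text{if $N$ and $k$ are even}.
\end{cases}$$
The error bound does not depend on $m$.
\end{lemma}

\startproof
Each sign advances the clock by $N/M$, and $U$ does not advance it. Let $m\geq1$. Give the number $0$ to the first block that starts at a time $t\ge0$, where for odd $N$ we require $t$ to be even. Then $t_p$ comes one or two moves after the start of block $Mp$. If $m=0$, we number the signs from time $0$, and $t_p$ corresponds to $Mp+O(1)$ signs.

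Take $x=\omega^k$, and put $\beta_-=\beta_q\beta_U^{m-1}$ and $\beta_+=\beta_q\beta_U^m$. We claim that the product of the $\beta_d$ along a stretch of the itinerary equals the product of the $\beta_\pm$ along the corresponding signs. For $m\ge1$ this is the Layer Lemma. For $m=0$, write $\beta_d=\iota r^d$ with $\iota(z)=1-z$ and $r(z)=xz$. The map $\beta_q\beta_{q+1}^{-1}=\iota r^{-1}\iota$ equals $\beta_-$ for even $N$ and $\beta_-\beta_+$ for odd $N$. The claim follows from $(\iota r^{-1}\iota)^{q-d}\beta_q=\beta_d$. By Equation \ref{proj}, we therefore have
$$\pi_k\Gamma(p)\simeq2\,\beta_{\epsilon_0}\cdots\beta_{\epsilon_{Mp-1}}(0).$$
For $m=0$ this uses the fact that $\beta_\pm(0)$ is bounded.

In the first two cases $\beta_U$ is the translation by $\nu=1$ and $\nu=1+y$ respectively, and $y^{M/2}=-1$. Hence
$$\beta_\epsilon(z)=1+(m-\tfrac12+\tfrac\epsilon2)\nu y+yz .$$
The terms not involving $\epsilon$ contribute a multiple of $\sum_{s<Mp}y^s=0$. What remains is $\frac12\nu y\sum\epsilon_sy^s$.

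In the third case $\beta_U=\iota$. In the coordinate $z-\frac12$, the map $\beta_\epsilon$ is
$$z\mapsto\tfrac12(1+y)+(-1)^m\epsilon\,yz .$$
Composing these maps gives the third formula.
\endproof

For $k=1$ we have $y=\overline\zeta$. Measured from the center of a gap, $F$ is $w\mapsto\zeta w+\epsilon(1-\zeta)L/2$. As the gap is bounded, so is $\sum\epsilon_s\zeta^{-s}$. Hence $\pi_1\Gamma\simeq0$.

\section{The Octagon}

\subsection{The Renormalization Scheme}\label{renorm}

Let $N=8$, so that $\zeta=\omega$ and $h=1+\sqrt2$.

\begin{lemma}\label{classify}
The sign sequences of periodic orbits are exactly the shifts of $\pm R^l\alpha$, $l\ge0$. The sign sequence of an aperiodic orbit is, for every $l$, a shift of $R^l\epsilon'$, where $\epsilon'$ is the sign sequence of another aperiodic orbit.
\end{lemma}

\startproof
The horn $Y$ is the dart with vertices $0$, $h$, $h+\omega^3$, $h\omega$. The gap $G_0$ is the union of $Y$ and its image under the half-turn about $c=h(1+i)/2$. A point of $G_0$ lies in $Y$ exactly when its preceding sign is $+$. The line $\re w+\im w=h$ cuts $Y$ into the triangles
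$$Y_a=(0,\ h,\ c),\qquad Y_b=(c,\ h+\omega^3,\ h\omega),$$
on which the current sign is $-$ and $+$ respectively. Modulo the half-turn, $F$ becomes the map $\psi:Y\to Y$ given by
$$a(w)=\omega(h-w)\ \text{ on }Y_a,\qquad b(w)=\omega(w-ih)\ \text{ on }Y_b .$$
The $\psi$-orbit uses $a$ at time $s$ if $\epsilon_s\ne\epsilon_{s-1}$, and $b$ otherwise.

The map $a$ is a rotation about the incenter $(h+i)/2$ of $Y_a$. It preserves the regular octagon $O$ inscribed in $Y_a$, whose bottom side is $[1,\sqrt2]$. Orbits in $O$ have the sign sequences $\pm\alpha$.

Let $H(w)=\omega\overline w/h$. The dart $Y'=H(Y)$ has vertices $0$, $1$, $1+\omega^3/h$, $\omega$. The set $Y-O$ consists of three darts, with tips at $0$, $h\omega$ and $h$. They are $Y'$, $a(Y')$ and $a^{-1}(Y')$. The first and last lie in $Y_a$. The map $aH$ takes $0,h,c$ to $h\omega,h+\omega^3,c$, so $aH(Y_a)=Y_b$ and $aH(Y_b)\subset Y_a$. Finally,
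$$abaH(w)=1-\overline w/h=Ha(w),\qquad aaaH(w)=i+\overline w/h=Hb(w).$$
So $\psi$ permutes the three darts cyclically, and $\psi^3H=H\psi$. The $a,b$-coding of $H(w)$ comes from that of $w$ by the substitution $a\to aba$, $b\to aaa$.

This substitution is $R$. Indeed, $R\epsilon$ changes sign at every place not divisible by $3$, and it changes sign at place $3t$ exactly when $\epsilon_t=\epsilon_{t-1}$. Thus $R$ carries sign sequences to sign sequences, and every sign sequence of an orbit outside $O$ is a shift of one in the image of $R$.

Now undo $R$ repeatedly. If we arrive in $O$ after $l$ stages, the orbit is periodic and its sign sequence is a shift of $\pm R^l\alpha$. Otherwise the $\psi$-orbit visits $H^l(Y)$ exactly once every $3^l$ iterates, for every $l$, and so it is aperiodic.
\endproof

\subsection{Proof of Statement 1}

The values of $y=-\omega^{3k}$ for $k=3,2,4$ are $\omega^{-3}$, $i$ and $1$. Suppose that $\epsilon$ is, up to sign, the shift by $s_0$ of a sequence $\epsilon^0$, and write $V_{\epsilon^0}=(A,K,C)$.

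A shift changes each sum in the Sign Lemma by an isometry. Reversing all the signs negates $\sum\epsilon_sy^s$ and multiplies $\eta_s$ by $(-1)^s$. The sums $\sum(\pm i)^s\eta_s$ are complex conjugate, and $\sum i^s\eta_s$ is within $1$ of $K$. Since $\re c_s+\kappa\im c_s=\kappa^s$, the sum $\sum\kappa^s\eta_s$ is within $1$ of $C_\kappa$. Hence, with $s=s_0+8p$,
\begin{equation}\label{three}
\pi_3\Gamma(p)\simeq A(s),\qquad
\pi_2\Gamma(p)\simeq\sqrt2\,K(s),\qquad
\pi_4\Gamma(p)\simeq2\,C_\kappa(s).
\end{equation}
Here $\kappa=\pm(-1)^m$, according as $\epsilon$ is a shift of $\epsilon^0$ or of $-\epsilon^0$.

For a periodic orbit take $\epsilon^0=R^l\alpha$, and apply Lemma \ref{limit}. We have
$$\Lambda^2(A,K,C)=\big((1+\sqrt2)^2A,\ -3\overline K,\ -3\overline C\big).$$
So, up to signs and conjugations, $\Lambda^l$ multiplies the last two coordinates by $3^{l/2}$ when $l$ is even. When $l$ is odd it sends $(K,C)$ to $(3^{(l+1)/2}C,\ 3^{(l-1)/2}K)$. A conjugation only changes $\kappa$ to $-\kappa$. This gives the formulas for level $l$.

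Both $R^l\alpha$ and $-R^l\alpha$ occur in every layer, so all pairs $(l,\kappa)$ do. One revolution is $8$ signs. The period of $R^l\alpha$ divides $2\cdot3^l$, so $F^{8\cdot 3^l}$ acts on the orbit as a finite-order isometry with trivial linear part, which is the identity. These $8\cdot3^l$ signs account for an even number of moves and advance $j_t$ by a multiple of $8$. So the orbit closes up after $3^l$ revolutions.

\subsection{Proof of Statement 2}

An interval of length $3^{l-3}$ involves fewer than $3^{l-1}$ signs. By Lemma \ref{classify} and Equation \ref{block}, these signs lie in the $R^{l-1}$-image of two consecutive terms of some sequence. Up to sign, that image depends only on whether the two terms are equal. Both cases occur in
$$R\alpha=\cdots+-++-+\cdots .$$
So our signs occur consecutively in $\pm R^l\alpha$. The increments of the sums in the Sign Lemma on this interval depend, up to isometry, only on these signs. The proof of Statement 1 now applies.

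\subsection{Proof of Statement 3}

For the upper bounds, apply Statement 2 with the least $l$ such that $3^{l-3}\ge p$. By Equation \ref{periods}, $\gamma$ varies by $O(1)$ on any interval of length $1$.

For the lower bounds, take the largest even $l$ with $4\cdot3^l\le8p$, and write the sign sequence as a shift of $R^l\epsilon'$. Our interval contains the images of three consecutive terms of $\epsilon'$. These include both signs, because $\epsilon'$ is itself a shift of an $R$-image. By Lemma \ref{exact}, the change of $V_{R^l\epsilon'}$ across the image of $\epsilon'_t$ is $\Lambda^l$ applied to one step of $V_{\epsilon'}$. The steps of $A$ and $K$ have lengths $1$ and $1/\sqrt2$. The step of $C_\kappa$ has length $\frac12|1+\kappa\epsilon'_t|$, and for each $\kappa$ this is $1$ for one of our three terms.

Equation \ref{three} now shows that the diameters are at least $(1+\sqrt2)^l-O(1)$, $3^{l/2}-O(1)$ and $2\cdot3^{l/2}-O(1)$. As $3^l$ is comparable to $p$, this completes the proof of the Main Theorem.

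\section{The Cascade}

\subsection{Self-Similarity of the $2n$-gon}

Let $n\ge5$ with $n\equiv1$ mod $4$, and let $N=2n$. Then $\theta=\pi/n$ and $q=n-1$. Put
$$r=\frac1{\cos\theta}-1=-\frac{(1-\omega)^2}{1+\omega^2},\qquad H(w)=r\omega\overline w .$$
Note that $H(W)=W$.

\begin{lemma}[Cascade]\label{cascade}
Let $d_0,d_1,\ldots\in\{1,2\}$. A point $w\in W$ has the forward itinerary $d_0d_1\cdots$ if and only if $H(w)$ has the forward itinerary $\sigma(d_0)\sigma(d_1)\cdots$.
\end{lemma}

\startproof
Let $J=T_1H$, so that $J(w)=1-r\overline w$. We have $J(o)=(\omega+\omega^2)/(1+\omega^2)$, which is the fixed point of $T_2$. Comparing linear parts, we get
\begin{equation}\label{conj}
T_2J=Jg^{n+2}.
\end{equation}
The point $J(w)$ lies in $W$ if and only if $\im w>0$ and $\im(\omega w)<\sin\theta/r=h\cos\theta$. Since $T_{n-1}(w)=\omega(w-ih)$, (F2) turns this into the following criterion: $J(w)\in W$ if and only if $w$ lies strictly on the same side as $P$ of the lines of sides $0$ and $n-1$.

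The number $n+2$ is a unit mod $2n$. Working mod $n$ and mod $2$ separately, and using $n\equiv1$ mod $4$, we find that
$$\tfrac{3n-1}2(n+2)\equiv-1,\qquad
\tfrac{n+1}2(n+2)\equiv1,\qquad
(2n-1)(n+2)\equiv n-2$$
mod $2n$. Hence, under iteration of $g^{n+2}$, side $1$ first reaches side $0$ at time $(3n-1)/2=n_1+1$, and first reaches side $n-1$ at time $2n-1$. Side $2$ reaches them $(n+1)/2$ iterates earlier, at times $n_2+1$ and $(3n-3)/2$.

Let $w\in W$ have step $d\in\{1,2\}$. It sees only the sides $1,\ldots,d$, and it lies on the line of no side. By Equation \ref{conj} and the criterion,
\begin{equation}\label{inside}
T_2^sJ(w)=J(g^{s(n+2)}w)\in W\qquad(0\le s\le n_d).
\end{equation}
We have also seen that $(n_d+1)(n+2)\equiv-d$ mod $2n$. Since $T_1T_2^{-1}(z)=\omega(z-1)$, we obtain the identity
\begin{equation}\label{identity}
T_1T_2^{n_d}T_1H=T_1T_2^{-1}Jg^{-d}=HT_d .
\end{equation}
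By Equations \ref{inside} and \ref{identity}, all the points obtained from $H(w)$ by applying the letters of $\sigma(d)$ in turn lie in $W$, and the last of them is $HT(w)$. By (F1), $H(w)$ really reads $\sigma(d)$. Induction gives one implication.

Conversely, suppose that $H(w)$ reads $\sigma(d_0)\sigma(d_1)\cdots$. By Equation \ref{identity}, every point $HT_{d_t}\cdots T_{d_0}(w)$ lies in $W$. Since $H(W)=W$, (F1) shows that $w$ reads $d_0d_1\cdots$.
\endproof

\noindent{\bf Remark:}
By (F3), the constant itineraries $1$ and $2$ occur. So the periodic itineraries $\sigma^l(1)$ and $\sigma^l(2)$ occur for all $l$, and their tiles are the images of the first two tiles under $H^l$. The tiles shrink by the factor $r$, and the lengths $p_l$ of the words obey $p_{l+1}=np_l+(n+1)p_{l-1}$. These are the cascade and the scaling factors predicted in [{\bf H2}]. We do not address the further prediction there that the same scaling governs a whole region.

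\subsection{Proof of Theorem \ref{family}}

First let $N=2n$. Let $\Gamma_l$ be the graph of an orbit whose itinerary repeats the word $u_l=\sigma^l(2^{2n})$. This orbit lies in layer $0$, so the times $t_p$ have bounded gaps. By Equation \ref{proj}, we must study $Z_x$ along the prefixes of $u_l$, for every $x$ with $x^{2n}=1$.

For each such $x$, the number $-x^2$ is a $2n$th root of unity other than $1$. So $\chi_x(u_0)=1$ and $Z_x(u_0)=0$. By Lemma \ref{turtle} the same holds for $u_l$, and all the paths close up. Let $\delta_l(x)$ be the maximum of $|Z_x|$ over the prefixes of $u_l$. Every prefix of $u_l$ is within a bounded number of letters of some $\sigma u$, with $u$ a prefix of $u_{l-1}$. Hence
$$\delta_l(x)\le\Big|1-\frac1{\re x}\Big|\,\delta_{l-1}(x')+O(1).$$

If $x^n=-1$, then $x'=\overline x$. Since $|\re x|\ge\sin(\pi/2n)$, the factor is less than $\lambda_n$ unless $x$ is $\xi$ or $\overline\xi$. If $x^n=1$, then $x'=-\overline x$ is an $n$th root of $-1$. Therefore $\delta_l(x)=o(\lambda_n^l)$, except when $x\in\{\pm\xi,\pm\overline\xi\}$.

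For these four values, Lemma \ref{turtle} says that $Z_x(\sigma u)$ is a fixed nonzero multiple of $Z_\xi(u)$ or of its conjugate. Recall that $N|X|^2=\sum|\pi_kX|^2$. So, up to an error $o(\lambda_n^l)$, the graph $\Gamma_l$ is the image of the set $\{Z_\xi(u)\}$ under a similarity $\C\to\R^N$ whose ratio does not depend on $l$. The points $Z_\xi(u)$ are the contact points of the string of $u_{l-1}$. By Lemma \ref{jordan}, they form a set within distance $1$ of an isometric copy of $\lambda_n^{l-1}{\bf S}_n$. This proves the theorem for $N=2n$.

Now let $N=n$. The $n$-gon and the $2n$-gon have the same $M$. By the Layer Lemma, layer $1$ of the $n$-gon contains a periodic orbit with the same sign sequence as the orbit just studied. As $k$ varies, $y=-\omega^{kq}$ runs through the $n$th roots of $-1$, because $q$ is a unit mod $n$. By the Sign Lemma, the projection belonging to $y$ is, up to $\simeq$, $1+y$ times the projection of the $2n$-gon graph belonging to $x=\overline y$. So only the conjugate pair $y=\xi,\overline\xi$ survives the rescaling, and it converges to a similar copy of ${\bf S}_n$.

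\section{The Other Quadratic Cases}

\subsection{The Pentagon and the Decagon}

Here we prove Theorem \ref{quadratic} for $N=5,10$. In both cases $M=10$, and $y$ is $\xi$ or $\overline\xi$. By the Sign Lemma, $\pi_k\Gamma$ depends only on the sign sequence up to sign, apart from the factor $|1+\xi|$ for the pentagon. So it suffices to treat layer $0$ of the decagon, and we may reverse all the signs if we wish.

Let $W_d\subset W$ be the set of points with step $d$, and let $\varphi$ be the golden ratio. The union $\Omega$ of $W_1$ and $W_2$ is cut off from $W$ by the line of side $3$, which is perpendicular to the bisector. Thus $\Omega$ is the triangle $(0,\varphi,\varphi\omega)$, and $\rho(\Omega)=\Omega$. By (F1) and (F3) we have $T(W_d)=\rho(W_d)$. Hence $\Omega$ is invariant.

The alternating sign sequence has a bounded graph, which we assign to $l=0$. Any other sign sequence contains $--$, possibly after reversing all the signs. As $q=4$, this produces a step $d\le2$, so the orbit lies in $\Omega$.

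The set $W_1$ is the triangle $(0,\varphi^{-1},\omega)$. Since $r=\varphi^{-3}$, it contains the two corner triangles
$$H(\Omega)=(0,\ \varphi^{-2},\ \varphi^{-2}\omega),\qquad
T_1^{-1}H(\Omega)=(\omega,\ \varphi^{-1}\omega,\ \omega-\varphi^{-2}\omega^2).$$
The rest of $W_1$ is a regular pentagon of side $\varphi^{-3}$, centered at the incenter. The map $T_1$ is the rotation by $4\pi/5$ about the incenter, so it preserves this pentagon. Therefore an orbit in $\Omega$ either has a constant itinerary or meets $H(\Omega)$.

In the second case, let the orbit be periodic. Its tile is open, so we may choose a point of it of the form $H(w)$, where $w\in\Omega$ has a well-defined orbit. By the Cascade Lemma, the itinerary is the $\sigma$-image of the itinerary of $w$. The words $\sigma(d)$ begin exactly where $12$ occurs, so the itinerary of $w$ is periodic with a shorter period. By induction, every periodic itinerary in $\Omega$ repeats $\sigma^l(1)$ or $\sigma^l(2)$.

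By Equation \ref{proj} and Lemma \ref{jordan}, $\pi_3\Gamma$ is then within bounded distance of an isometric copy of $2\lambda_5^l{\bf S}_5'$ or $2\lambda_5^l{\bf S}_5$. Finally, $\lambda_5=2+\sqrt5$. This completes the proof for $N=5,10$. For the pentagon it describes the whole graph, since $\pi_0\Gamma=0$ and $\pi_1\Gamma\simeq0$.

\subsection{The Dodecagon}

Let $N=12$ and $H(w)=(7-4\sqrt3)w$. We use the following computer-assisted result. See [{\bf R2}, \S6 and \S8], and [{\bf R1}] for the journal account.

\begin{theorem}[Rukhovich]
There is a polygon $\Delta\subset I$, with $H(\Delta)\subset\Delta$, that has these properties. The first return maps of $T$ to $\Delta$ and to $H(\Delta)$ have bounded return times, and $H$ conjugates the first to the second. The orbits in $I$ that miss $H(\Delta)$ are periodic and have only finitely many itineraries.
\end{theorem}

By the Layer and Sign Lemmas, we need only treat orbits in $I$. The finitely many itineraries that miss $\Delta$ have bounded graphs. Any other periodic orbit is a finite set not containing $0$, so there is a largest $l$ for which it meets $H^l(\Delta)$. It is then the orbit of $H^l(w)$, where $w\in\Delta$ and the orbit of $w$ misses $H(\Delta)$. There are finitely many possible itineraries for $w$.

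The map $z\mapsto(z+o)/2o$ conjugates $T_d^{-1}$ to $\beta_d$, with $x=\omega$. Hence, for every word $u$,
$$T_u^{-1}(0)=2o\,Z_\omega(u).$$
Let $w'\in\Delta$ be periodic. Let $u$ be the word that it reads up to some return to $\Delta$, and let $u'$ be the word that $H(w')$ reads up to the corresponding return to $H(\Delta)$. The isometries $T_{u'}$ and $HT_uH^{-1}$ agree near $H(w')$, so they are equal. Therefore $Z_\omega(u')=(7-4\sqrt3)Z_\omega(u)$. This is an identity in $\Q(\omega)$, and the automorphism $\omega\mapsto\omega^5$ turns it into
$$Z_{\omega^5}(u')=\lambda\,Z_{\omega^5}(u),\qquad\lambda=7+4\sqrt3 .$$

Let $\Pi_l$ be the polygon traced by $Z_{\omega^5}$ along the itinerary of $H^l(w)$. It is closed, because $T_u$ is the identity for a suitable multiple $u$ of the period. Since the return times are bounded, the last equation lets us parametrize the polygons successively so that $\Pi_{l+1}=\lambda\Pi_l+O(1)$. Hence $\lambda^{-l}\Pi_l$ converges uniformly to a closed curve $\Pi$, and $\Pi_l=\lambda^l\Pi+O(1)$. By Equation \ref{proj}, the curves $2\Pi$ form the required list. This completes the proof of Theorem \ref{quadratic}.

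\medskip\noindent{\bf Remark:}
The pair $(\pi_1,\pi_5)$ maps $\Z^{12}$ onto a lattice in $\C^2$, and $\pi_1$ is bounded on layer $0$. So $\Pi$ is not a single point whenever the periods of the points $H^l(w)$ are unbounded.

\section{References}

\noindent[{\bf AKT}] R. Adler, B. Kitchens and C. Tresser, {\it Dynamics of non-ergodic piecewise affine maps of the torus}, Ergodic Theory Dynam. Systems {\bf 21}:959--999 (2001).

\medskip\noindent[{\bf BC}] N. Bedaride and J. Cassaigne, {\it Outer billiard outside regular polygons}, J. London Math. Soc. (2011); arXiv:0912.5263.

\medskip\noindent[{\bf BKRT}] A. Belyi, A. Kanel-Belov, Ph. Rukhovich and V. Timorin, {\it Aperiodic points for outer billiards}, arXiv:2311.09643.

\medskip\noindent[{\bf D}] F. M. Dekking, {\it Recurrent sets}, Adv. Math. {\bf 44}:78--104 (1982).

\medskip\noindent[{\bf GS}] E. Gutkin and N. Simanyi, {\it Dual polygonal billiards and necklace dynamics}, Comm. Math. Phys. {\bf 143}:431--449 (1992).

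\medskip\noindent[{\bf H1}] G. H. Hughes, {\it Outer billiards on regular polygons}, arXiv:1311.6763.

\medskip\noindent[{\bf H2}] G. H. Hughes, {\it The edge geometry of regular polygons, Part 1}, arXiv:2103.06800.

\medskip\noindent[{\bf KLV}] K. L. Kouptsov, J. H. Lowenstein and F. Vivaldi, {\it Quadratic rational rotations of the torus and dual lattice maps}, Nonlinearity {\bf 15}:1795--1842 (2002).

\medskip\noindent[{\bf M}] J. Moser, {\it Is the solar system stable?}, Math. Intelligencer {\bf 1}:65--71 (1978).

\medskip\noindent[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs}, Iota, Manchester University Mathematics Students' Journal (1959).

\medskip\noindent[{\bf R1}] Ph. D. Rukhovich, {\it Outer billiards outside regular polygons: tame case}, Izv. Math. {\bf 86}:508--559 (2022).

\medskip\noindent[{\bf R2}] Ph. D. Rukhovich, {\it Outer billiards outside regular dodecagon: computer proof of periodicity of almost all orbits and existence of an aperiodic point} (in Russian), arXiv:1809.03791.

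\medskip\noindent[{\bf S}] R. E. Schwartz, {\it Outer billiards, the arithmetic graph, and the octagon}, arXiv:1006.2782.

\medskip\noindent[{\bf T}] S. Tabachnikov, {\it On the dual billiard problem}, Adv. Math. {\bf 115}:221--249 (1995).

\medskip\noindent[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of discontinuous dual billiards}, Comm. Math. Phys. {\bf 110}:625--640 (1987).

\end{document}
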